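\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Minimal presentations of surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every closed surface $M$ and every $n\geq 2$, we determine the least number
of generators and the least number of relations of the braid group $B_n(M)$, and
we give an explicit presentation which attains both. For $n\geq 4$ these numbers
do not depend on $n$. The same method gives presentations with two generators
and three relations of the classical braid groups and of the symmetric groups.
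\end{abstract}

\section{Introduction}

Let $M$ be a compact connected surface. We write $F_nM$ for the space of ordered
$n$-tuples of distinct points of $M$, and $\widehat F_nM$ for its quotient by the
symmetric group $\Sigma_n$. The {\em braid group on $n$ strings over $M$} is
$B_n(M)=\pi_1(\widehat F_nM)$. If $M$ is a disc, this is the classical braid group
$B_n$, with its standard generators $\si_1,\ldots,\si_{n-1}$. We set
$$
   \beta=\dim H_1(M;\FF).
$$
Thus, for a closed surface of genus $g$, one has $\beta=2g$ in the orientable case
and $\beta=g$ in the non-orientable one.

Suppose that $M$ is closed. Presentations of $B_n(M)$ were obtained by Fadell and
Van Buskirk for the sphere \cite{FV}, by Van Buskirk for the projective plane
\cite{VB}, and by Scott for the other surfaces \cite{Sc}. Gonz\'alez-Meneses
\cite{GM} replaced the last ones by presentations with $n-1+\beta$ generators and
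$\binom{n-1}{2}+\beta(n-2)+\beta^2+1$ relations. Later, Bellingeri \cite{Be}
lowered the term $\beta^2$ to $\binom{\beta+1}{2}$.

It is well known that the number of generators can be made independent of $n$.
Artin \cite{Ar} presented $B_n$ with two generators and $\lfloor n/2\rfloor$
relations; see \cite{KP} for the annulus, and \cite{Ve,GG} for the sphere, the
projective plane and related groups. But in all the presentations known to us,
including those of $B_n$, the number of relations tends to infinity with $n$.

Our purpose is to find the smallest possible presentations, for all closed
surfaces and all $n$. If $n\geq 4$ and $M$ is not the sphere, the answer is
$$
   \beta+1 \ \mbox{ generators} \qquad \mbox{and} \qquad
   \binom{\beta+2}{2}+1 \ \mbox{ relations}.
$$
For instance, three generators and seven relations suffice for the torus, whatever
the number of strings. For the sphere the answer is two generators and three
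relations.

This corrects a statement in the literature. According to
\cite[Proposition~2.9]{BGG}, one needs $2g+2$ generators for an orientable surface
of genus $g\geq 1$ when $n\geq 3$. The proof given there assumes that
$\mathbb Z^{2g}\times\Sigma_n$ needs $2g+2$ generators. However,
$\mathbb Z\times \Sigma_n$ is generated by $(0,(1\,2))$ and
$(1,(1\,2\cdots n))$, and the right value is $2g+1$.

Some of our tools are borrowed. We start from the presentations of Bellingeri. Our
generator $x$ is the rotation used in \cite{Ar,KP}. Merging two relators into one,
and writing two commuting elements as powers of a single generator, are familiar
devices for finite groups (see \cite{CR,GKKL}). The lower bounds rest on the
homology computation of B\"odigheimer, Cohen and Taylor \cite{BCT}. The new
ingredient is Proposition~\ref{main}, which recovers arbitrarily many commutation
relations, one after another, from their product.

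The results on closed surfaces are stated in Section~\ref{statements}, and the
method is developed in Section~\ref{method}. The presentations are established in
Section~\ref{closed} and, for the sphere, in Section~\ref{sphere}.
Section~\ref{lower} shows that they are minimal. In Section~\ref{others} we treat
surfaces with boundary and symmetric groups. There we also obtain minimal
presentations, except for the disc, where we cannot decide between two and three
relations.

\section{Statements}\label{statements}

Our main result is the following.

\begin{theorem}\label{minimal}
Let $M$ be a closed surface, let $n\geq 2$, and define $(d,\rho)$ by the table
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 & n=2 & n=3 & n\geq 4\\ \hline
M\neq S^2 & \left(\beta+1,\ \binom{\beta+1}{2}+1\right)
          & \left(\beta+1,\ \binom{\beta+2}{2}\right)
          & \left(\beta+1,\ \binom{\beta+2}{2}+1\right)\\
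M=S^2 & (1,1) & (2,2) & (2,3)
\end{array}
$$
Then $B_n(M)$ has a presentation with $d$ generators and $\rho$ relations. Any
presentation of $B_n(M)$ with $d'$ generators and $\rho'$ relations satisfies
$d'\geq d$ and $\rho'-d'\geq\rho-d$, hence also $\rho'\geq\rho$.
\end{theorem}

In order to write down these presentations we need some notation. We put
$[u,v]=uvu^{-1}v^{-1}$ and
$$
   J=\si_1\cdots\si_{n-2}\si_{n-1}^2\si_{n-2}\cdots\si_1 .
$$
Suppose first that $M$ is closed and different from the sphere. If $M$ is
orientable, let
$$
  \eta=-1,\qquad \Pi=[a_1,a_2^{-1}]\cdots[a_{\beta-1},a_\beta^{-1}],
$$
and otherwise let $\eta=1$ and $\Pi=a_1^2\cdots a_\beta^2$. For $s<r$, let
$\ep(s,r)=-1$ if $M$ is orientable and $(s,r)$ has the form $(2i-1,2i)$, and let
$\ep(s,r)=1$ in all other cases. Finally, let
$$
   w_r=\left(\si_1^{-1}a_r\si_1^{-1}a_r\right)
       \left(a_r\si_1^{-1}a_r\si_1^{\eta}\right)^{-1}.
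$$
We shall use the following known result. In the orientable case, our
$a_{2i-1},a_{2i}$ are the generators $a_i,b_i$ of \cite{Be}. For the projective
plane, it is a form of Van Buskirk's presentation (see also
\cite[Section~4]{BMVW}).

\begin{theorem}[Bellingeri \cite{Be}]\label{bell}
If $M\neq S^2$ is closed and $n\geq 2$, then $B_n(M)$ is presented by:
\begin{itemize}
\item Generators: $\si_1,\ldots,\si_{n-1},a_1,\ldots,a_\beta$.
\item Relations:
\begin{itemize}
\item[(P1)] $\si_i\si_j=\si_j\si_i$ \hfill $(|i-j|\geq 2)$
\item[(P2)] $\si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1}$ \hfill $(1\leq i\leq n-2)$
\item[(P3)] $a_r\si_i=\si_ia_r$ \hfill $(1\leq r\leq\beta;\ i\geq 2)$
\item[(P4)] $w_r=1$ \hfill $(1\leq r\leq\beta)$
\item[(P5)] $a_r\,\si_1^{-1}a_s\si_1=\si_1^{-1}a_s\si_1^{\ep(s,r)}\,a_r$
            \hfill $(1\leq s<r\leq\beta)$
\item[(P6)] $\Pi=J$.
\end{itemize}
\end{itemize}
\end{theorem}

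Now let $n\geq 3$, and let $\si$ and $x$ be two elements of any group. We define
elements $\si_{n-1},\ldots,\si_1$ and $x_{n-1},\ldots,x_0$ by descending recursion:
\begin{equation}\label{rec}
\begin{array}{lll}
 \si_{n-1}=\si, \quad & \si_{k-1}=x_k\si_kx_k^{-1}\quad & (2\leq k\leq n-1),\\[2pt]
 x_{n-1}=x, & x_{k-1}=\si_k^{-1}x_k & (1\leq k\leq n-1).
\end{array}
\end{equation}
We write $a=x_0$, so that $x_k=\si_k\cdots\si_1a$. We also set
$$
   c_k=[\si_{k-2},\si_k]\quad(3\leq k\leq n-1),\qquad\qquad
   C=c_{n-2}\,c_{n-3}\cdots c_3,
$$
where $C=1$ if $n\leq 4$. All these elements, and $J$ too, are words over $\si$ and
$x$. Geometrically, $a$ will be the braid $a_1$, and $x_k$ will be the braid which
permutes the first $k+1$ points cyclically along the loop defining $a_1$.

\begin{theorem}\label{presM}
If $M\neq S^2$ is closed and $n\geq 3$, then $B_n(M)$ is presented by:
\begin{itemize}
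\item Generators: $\si,\ x,\ a_2,\ldots,a_\beta$.
\item Relations:
\begin{itemize}
\item[(R1)] $\si_{n-1}\si_{n-2}\si_{n-1}=\si_{n-2}\si_{n-1}\si_{n-2}$
\item[(R2)] $c_{n-1}=1$ \hfill (omitted if $n=3$)
\item[(R3)] $C\,w_1=1$
\item[(R4)] $a_r\si=\si a_r$ \hfill $(2\leq r\leq\beta)$
\item[(R5)] $a_rY_1=Y_{\ep(1,r)}\,a_r$ \hfill $(2\leq r\leq\beta)$
\item[(R6)] $w_r=1$ \hfill $(2\leq r\leq\beta)$
\item[(R7)] $a_r\,\si_1^{-1}a_s\si_1=\si_1^{-1}a_s\si_1^{\ep(s,r)}\,a_r$
            \hfill $(2\leq s<r\leq\beta)$
\item[(R8)] $\Pi=J$,
\end{itemize}
\end{itemize}
where the $\si_k$ and $a_1=a$ are the words given by (\ref{rec}), and
$Y_\ep=(\si_{n-1}\cdots\si_2)\,\si_1^{-1}a_1\si_1^{\ep}$ for $\ep=\pm1$.
\end{theorem}

For $n\geq4$ there are $4+3(\beta-1)+\binom{\beta-1}{2}=\binom{\beta+2}{2}+1$
relations, and for $n=3$ there is one fewer.

Written out in $\si$ and $x$, the words (\ref{rec}) have length exponential in $n$.
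If short relations are preferred, one can keep the generators of
Theorem~\ref{bell}, regard $x_k$ as an abbreviation of $\si_k\cdots\si_1a_1$, and
add to (R1)--(R8) the $n-2$ relations $x_k\si_k=\si_{k-1}x_k$. This is a Tietze
transformation. The resulting presentation has total length
$O(n^2+\beta^2)$, and the difference between its numbers of relations and
generators is still the least possible.

\medskip
We turn to the sphere, with $n\geq 4$. Here the presentation depends on the parity
of $n$, through the following data:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & p & y & \lambda & \mu\\ \hline
n \mbox{ odd}  & n-2 & x_{n-3}          & (n-1)/2 & (n-3)/2\\
n \mbox{ even} & n-3 & x_{n-3}\si_{n-3} & 1 & 1
\end{array}
$$
In both cases $p$ is odd and $p\mu-(n-4)\lambda=1$.

\begin{theorem}\label{presS}
If $n\geq 4$, then $B_n(S^2)$ is presented by:
\begin{itemize}
\item Generators: $u,\ x$.
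\item Relations:
\begin{itemize}
\item[(S1)] $y=u^2$
\item[(S2)] Relation (R2) if $n$ is odd, and Relation (R1) if $n$ is even
\item[(S3)] $C\,[\si_1a\si_1^{-1},\si_2]\,[J,\si_1]\,a^{2\lambda}J^{\mu}=1$,
\end{itemize}
\end{itemize}
where the words (\ref{rec}) are formed from $\si=u^p$ and $x$.
\end{theorem}

\section{A method for merging relations}\label{method}

Everything depends on an elementary property of the braid relation.

\begin{lemma}\label{cancel}
Let $e,q,t$ be elements of a group such that $eqe=qeq$. If both $t$ and $[t,q]$
commute with $e$, then $[t,q]=1$.
\end{lemma}

\begin{proof}
Set $c=[t,q]$, so that $tqt^{-1}=cq$. Conjugating $qeq=eqe$ by $t$, and using that
$c$ commutes with $e$, we get
$$
   (cq)\,e\,(cq)=e\,(cq)\,e=c\,eqe=c\,qeq .
$$
Cancelling $cqe$ on the left and $q$ on the right gives $c=1$.
\end{proof}

Let now $\si$ and $x$ be elements of a group, and consider the elements
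(\ref{rec}). For $1\leq k\leq n-1$, let $K_k$ be the subgroup generated by $\si_k$
and $x_k$. By (\ref{rec}) we have $K_1\subset K_2\subset\cdots\subset K_{n-1}$. So
$K_k$ contains $a$ and $\si_1,\ldots,\si_k$, and hence $c_3,\ldots,c_k$. For
$2\leq k\leq n-1$, denote by $(\Br_k)$ the equality
$\si_k\si_{k-1}\si_k=\si_{k-1}\si_k\si_{k-1}$.

\begin{lemma}\label{descent}
{\rm (i)} For $k\geq 2$, $(\Br_k)$ holds if and only if $\si_k$ commutes with
$x_{k-2}$.

{\rm (ii)} If $k\geq 3$, $(\Br_k)$ holds and $c_k=1$, then $\si_k$ centralizes
$K_{k-2}$, and $(\Br_{k-1})$ holds.
\end{lemma}

\begin{proof}
Since $x_{k-2}=(\si_k\si_{k-1})^{-1}x_k$, we have
$$
  x_{k-2}\,\si_k\,x_{k-2}^{-1}=(\si_k\si_{k-1})^{-1}\si_{k-1}(\si_k\si_{k-1}),
$$
which gives (i). Under the hypotheses of (ii), $\si_k$ thus commutes with both
generators of $K_{k-2}$. Moreover, $x_k\si_kx_k^{-1}=\si_{k-1}$ and
$$
  x_k\si_{k-1}x_k^{-1}=\si_k\left(x_{k-1}\si_{k-1}x_{k-1}^{-1}\right)\si_k^{-1}
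  =\si_k\si_{k-2}\si_k^{-1}=\si_{k-2}.
$$
So conjugation by $x_k$ turns $(\Br_k)$ into $(\Br_{k-1})$.
\end{proof}

We will say that $(\si_1,\ldots,\si_{n-1},a)$ is a {\em standard system} if the
$\si_i$ satisfy (P1) and (P2), and $a$ commutes with $\si_i$ for all $i\geq 2$.

\begin{proposition}\label{main}
Let $n\geq 3$.

{\rm (i)} Let $\si,x$ be elements of a group, and let $w$ belong to the subgroup
generated by $a$, $\si_1$, $\si_2$ and $J$. Suppose that
$$
   (\Br_{n-1}) \mbox{ holds},\qquad c_{n-1}=1 \ \ (\mbox{if } n\geq 4),\qquad C\,w=1.
$$
Then $w=1$, and $(\si_1,\ldots,\si_{n-1},a)$ is a standard system. Moreover, $J$
commutes with $\si_2,\ldots,\si_{n-1}$.

{\rm (ii)} Conversely, let $(s_1,\ldots,s_{n-1},b)$ be a standard system in a
group. If we take $\si=s_{n-1}$ and $x=s_{n-1}\cdots s_1b$, then (\ref{rec}) yields
$\si_k=s_k$ for all $k$, and $a=b$.
\end{proposition}

\begin{proof}
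We begin with an observation. Let $k\geq 2$. Suppose that $(\Br_k)$ holds, that
$\si_k$ commutes with $\si_1,\ldots,\si_{k-2}$, and that $\si_{k-1}$ commutes with
$\si_{k+1},\ldots,\si_{n-1}$. Then
$$
  \si_k(\si_1\cdots\si_{n-1})=(\si_1\cdots\si_{n-1})\si_{k-1},\qquad
  \si_{k-1}(\si_{n-1}\cdots\si_1)=(\si_{n-1}\cdots\si_1)\si_k ,
$$
and therefore $\si_k$ commutes with $J$.

Assume that $n\geq 4$. We prove, by descending induction on $k=n-1,\ldots,3$, the
assertion
\begin{itemize}
\item[$(A_k)$] $(\Br_j)$ holds and $c_j=1$ for all $j\geq k$, and
$c_{k-1}c_{k-2}\cdots c_3\,w=1$.
\end{itemize}
The hypothesis is $(A_{n-1})$. Suppose that $(A_k)$ holds for some $k\geq4$. By
Lemma~\ref{descent}, $(\Br_{k-1})$ holds, and $\si_j$ centralizes $K_{j-2}$ for all
$j\geq k$. Taking $j=k$, we see that $\si_k$ commutes with $a$, with
$\si_1,\ldots,\si_{k-2}$, and with $c_3,\ldots,c_{k-2}$. Taking $j>k$, we see that
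$\si_{k-1}$ commutes with $\si_{k+1},\ldots,\si_{n-1}$. By the above observation,
$\si_k$ commutes with $J$. As $k\geq 4$, it follows that $\si_k$ commutes with $w$,
and hence with
$$
   [\si_{k-3},\si_{k-1}]=c_{k-1}=(c_{k-2}\cdots c_3\,w)^{-1}.
$$
Now Lemma~\ref{cancel}, with $e=\si_k$, $q=\si_{k-1}$ and $t=\si_{k-3}$, gives
$c_{k-1}=1$. This proves $(A_{k-1})$.

From $(A_3)$ and Lemma~\ref{descent}(ii) we obtain that $w=1$, that $(\Br_k)$ holds
for all $k\geq2$, and that $\si_k$ commutes with $a,\si_1,\ldots,\si_{k-2}$ for all
$k\geq3$. If $n=3$, this is just the hypothesis. Finally, $\si_2$ commutes with
$x_0=a$ by Lemma~\ref{descent}(i). So we have a standard system, and the assertion
about $J$ follows from the initial observation.

Part (ii) follows by descending induction from the equality
$(s_k\cdots s_1b)\,s_k=s_{k-1}\,(s_k\cdots s_1b)$, which holds in a standard system
for $k\geq 2$.
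\end{proof}

The proofs of Theorems~\ref{presM} and \ref{presS} have the same plan. We denote by
$\overline{B}$ the abstract group defined by the proposed presentation.

\step{1} Using Proposition~\ref{main}(ii), we define a homomorphism
$\varphi:\overline B\to B_n(M)$ which sends each word $\si_k$ or $a_r$ to the braid
with the same name.

\step{2} Using Proposition~\ref{main}(i), we show that these words satisfy in
$\overline B$ the relations of a known presentation of $B_n(M)$. This gives a
homomorphism $\psi:B_n(M)\to\overline B$ such that $\varphi\circ\psi$ is the
identity.

\step{3} We check that these words generate $\overline B$. Then $\psi$ is
surjective, so $\varphi$ and $\psi$ are inverse isomorphisms.

\section{The braid groups of a closed surface other than the sphere}\label{closed}

Here we prove Theorem~\ref{presM}. Orientable and non-orientable surfaces are
treated together, since the values of the signs and the form of $\Pi$ play no role.

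\step{1} By (P1)--(P3), the braids $\si_1,\ldots,\si_{n-1},a_1$ form a standard
system in $B_n(M)$. Define
$$
  \varphi(\si)=\si_{n-1},\qquad \varphi(x)=\si_{n-1}\cdots\si_1a_1,\qquad
  \varphi(a_r)=a_r\quad(r\geq 2).
$$
By Proposition~\ref{main}(ii), the words $\si_k$ and $a_1$ are sent to the braids
$\si_k$ and $a_1$. Relations (R1), (R2), (R4), (R6), (R7) and (R8) become relations
of Theorem~\ref{bell}. Relation (R3) follows from (P1) and (P4). Relation (R5)
follows from (P5) with $s=1$, because $a_r$ commutes with $\si_{n-1}\cdots\si_2$.
So $\varphi$ is well defined.

\step{2} We now work in $\overline B$. Since $w_1$ is a word over $\si_1$ and
$a_1=a$, Proposition~\ref{main}(i) applies to (R1)--(R3). It gives (P1) and (P2),
as well as (P3) and (P4) for $r=1$.

Fix $r\geq 2$, and write $\ep=\ep(1,r)$. If $3\leq i\leq n-1$, then $\si_i$ commutes
with $\si_1$ and $a_1$, so by (P1) and (P2) we have
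$$
   Y_{\pm1}\,\si_i\,Y_{\pm1}^{-1}
   =(\si_{n-1}\cdots\si_2)\,\si_i\,(\si_{n-1}\cdots\si_2)^{-1}=\si_{i-1}.
$$
Suppose that $a_r$ commutes with $\si_i$, for such an $i$. Then (R5) gives
$$
   a_r\si_{i-1}a_r^{-1}=a_r\left(Y_1\si_iY_1^{-1}\right)a_r^{-1}
   =Y_\ep\,\si_i\,Y_\ep^{-1}=\si_{i-1}.
$$
Starting from (R4), we deduce that $a_r$ commutes with $\si_{n-1},\ldots,\si_2$,
which is (P3). We can then cancel $\si_{n-1}\cdots\si_2$ in (R5), and what remains is
(P5) for $s=1$. The other relations of Theorem~\ref{bell} are (R6), (R7) and (R8).

\step{3} We have $\si=\si_{n-1}$ and $x=\si_{n-1}\cdots\si_1a_1$ in $\overline B$, so
$\psi$ is surjective. This finishes the proof of Theorem~\ref{presM}.

\section{The braid groups of the sphere}\label{sphere}

This section contains the proof of Theorem~\ref{presS}, so we assume $n\geq4$. We
recall some standard facts about $B_n$ (see \cite{KT}). Let $\theta_m$ be the full
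twist on the first $m$ strings, and let
$L_m=\si_{m-1}\cdots\si_2\si_1^2\si_2\cdots\si_{m-1}$. For $m\geq 2$ one has
\begin{equation}\label{twist}
  \theta_m=(\si_{m-1}\cdots\si_1)^m=(\si_{m-1}\cdots\si_1\si_{m-1})^{m-1}
          =L_2L_3\cdots L_m .
\end{equation}
The element $\theta_n$ is central, $L_n$ is conjugate to $J$, and $J$ commutes with
$\si_2,\ldots,\si_{n-1}$. By \cite{FV}, the group $B_n(S^2)$ is obtained from $B_n$
by adding the relation $J=1$, and $\theta_n^2=1$ in $B_n(S^2)$.

It follows from (\ref{twist}) that, in a standard system in which $a$ also commutes
with $\si_1$, the element $y$ commutes with $\si_{n-1}$ and satisfies
\begin{equation}\label{yp}
   y^p=\theta_{n-2}\,a^p ,
\end{equation}
whatever the parity of $n$.

\begin{lemma}\label{central}
In the quotient $E$ of $B_n$ by the relation $[J,\si_1]=1$, the element $J$ is
central, and
$$
   \theta_{n-2}=\theta_nJ^{-2}\si_{n-1}^2,\qquad\qquad \theta_n^2=J^n .
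$$
\end{lemma}

\begin{proof}
The element $J$ commutes with all the generators. Hence $L_n=J$ and
$L_{n-1}=\si_{n-1}^{-1}L_n\si_{n-1}^{-1}=J\si_{n-1}^{-2}$. The first formula now
follows from $\theta_n=\theta_{n-2}L_{n-1}L_n$.

Since $E/\langle J\rangle=B_n(S^2)$, we have $\theta_n^2=J^k$ for some integer $k$.
The exponent sum is a homomorphism $E\to\mathbb Z$, and it gives
$2n(n-1)=2k(n-1)$. So $k=n$.
\end{proof}

\step{1} In $B_n(S^2)$, consider the standard system
$(\si_1,\ldots,\si_{n-1},a)$ with $a=\theta_n$, and take
$x=\si_{n-1}\cdots\si_1a$. By (\ref{yp}) and Lemma~\ref{central},
$$
   y^p=\theta_n^{p+1}\si_{n-1}^2=\si_{n-1}^2 .
$$
As $y$ commutes with $\si_{n-1}$, the element $u=\si_{n-1}\,y^{(1-p)/2}$ satisfies
$u^2=y$ and $u^p=\si_{n-1}$. By Proposition~\ref{main}(ii), the words (\ref{rec})
formed from $u^p$ and $x$ represent the braids with the same names. So (S1) and
(S2) hold. Relation (S3) holds too, since $a$ is central and $C=J=a^2=1$. This
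defines $\varphi$.

\step{2} In $\overline B$, Relation (S1) shows that $y$ commutes with
$\si_{n-1}=u^p$. If $n$ is odd, this is $(\Br_{n-1})$ by Lemma~\ref{descent}(i), and
$c_{n-1}=1$ is (S2). If $n$ is even, (S2) is $(\Br_{n-1})$, so $\si_{n-1}$ commutes
with $x_{n-3}$, and hence with $\si_{n-3}=x_{n-3}^{-1}y$; that is, $c_{n-1}=1$.

In both cases Proposition~\ref{main}(i) applies to (S3). So we have a standard
system, $J$ commutes with $\si_2,\ldots,\si_{n-1}$, and
\begin{equation}\label{rest}
   [\si_1a\si_1^{-1},\si_2]\;[J,\si_1]\;a^{2\lambda}J^\mu=1 .
\end{equation}
Since $\si_3$ commutes with $\si_1$, $a$ and $J$, it commutes with the first
commutator in (\ref{rest}). By Lemma~\ref{cancel}, with $e=\si_3$, $q=\si_2$ and
$t=\si_1a\si_1^{-1}$, this commutator is trivial. It is the conjugate of $[a,\si_1]$
by $\si_1\si_2$, so $a$ commutes with all the $\si_k$.

Now $[J,\si_1]=(a^{2\lambda}J^\mu)^{-1}$ commutes with $\si_2$. Applying
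Lemma~\ref{cancel} again, with $e=\si_2$, $q=\si_1$ and $t=J$, we obtain
$[J,\si_1]=1$ and
\begin{equation}\label{first}
   (a^2)^{\lambda}J^\mu=1 .
\end{equation}
In particular, the formulae of Lemma~\ref{central} are valid in $\overline B$.
Together with (S1) and (\ref{yp}), they give
$$
   \si_{n-1}^2=u^{2p}=y^p=\theta_nJ^{-2}\si_{n-1}^2\,a^p ,
$$
that is, $a^p\theta_nJ^{-2}=1$. Squaring this equality, we get
\begin{equation}\label{second}
   (a^2)^pJ^{n-4}=1 .
\end{equation}
The elements $a^2$ and $J$ commute, and $p\mu-(n-4)\lambda=1$. Hence (\ref{first})
and (\ref{second}) imply $a^2=J=1$. So the $\si_k$ satisfy the defining relations
of $B_n(S^2)$, and $\psi$ is defined.

\step{3} Since $a^p\theta_n=1$, $a^2=1$ and $p$ is odd, we have $a=\theta_n^{-1}$.
Therefore $a$, $x$ and $y$ belong to the subgroup generated by the $\si_k$. So does
$u=\si_{n-1}\,y^{(1-p)/2}$. This finishes the proof of Theorem~\ref{presS}.

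\section{Lower bounds}\label{lower}

We can now prove Theorem~\ref{minimal}. For a group $G$, write
$h_i(G)=\dim H_i(G;\FF)$. The following inequalities are classical.

\begin{lemma}\label{euler}
If $G$ has a presentation with $d'$ generators and $\rho'$ relations, then
$d'\geq h_1(G)$ and $\rho'-d'\geq h_2(G)-h_1(G)$.
\end{lemma}

\begin{proof}
Let $X$ be the $2$-complex of the presentation. Then $H_1(X;\FF)=H_1(G;\FF)$, and
$H_2(X;\FF)$ maps onto $H_2(G;\FF)$. Hence $d'\geq h_1(G)$, and
$1-d'+\rho'=\chi(X)\geq 1-h_1(G)+h_2(G)$.
\end{proof}

Let $M$ be a compact connected surface. Set $\gamma=1$ if $M$ is closed, and
$\gamma=0$ otherwise. The mod $2$ homology of its configuration spaces was computed
in \cite{BCT} (see also \cite[Section~3]{CM}). In terms of Poincar\'e series, the
result is
$$
  \sum_{n,i\geq 0}\dim H_i(\widehat F_nM;\FF)\,t^iq^n
  =\frac{(1+t^2q)^{\gamma}}{(1-tq)^{\beta}}\;
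   \prod_{j\geq 0}\frac{1}{1-t^{2^j-1}q^{2^j}} .
$$
The coefficients of $t$ and $t^2$ are, respectively,
$$
  \frac{\beta q+q^2}{1-q}\qquad\mbox{and}\qquad
  \frac{\gamma q+\binom{\beta+1}{2}q^2+\beta q^3+q^4}{1-q}.
$$
Assume that $n\geq 2$, and that $n\geq 3$ if $M$ is the sphere. Then
$\pi_2(\widehat F_nM)=0$, by \cite{FV} for the sphere, \cite{VB} for the projective
plane, and \cite{FN} for the other surfaces. Hence $\widehat F_nM$ and $B_n(M)$ have
the same homology in degrees $1$ and $2$, and we obtain
\begin{equation}\label{betti}
  h_1(B_n(M))=\beta+1,\qquad
  h_2(B_n(M))=\left\{
  \begin{array}{ll}
   \binom{\beta+1}{2}+\gamma & \mbox{if } n=2,\\[4pt]
   \binom{\beta+2}{2}-1+\gamma & \mbox{if } n=3,\\[4pt]
   \binom{\beta+2}{2}+\gamma & \mbox{if } n\geq 4.
  \end{array}\right.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Suppose that $M\neq S^2$. A presentation with $d$ generators and $\rho$ relations
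is given by Theorem~\ref{bell} if $n=2$, and by Theorem~\ref{presM} if $n\geq3$. By
(\ref{betti}) we have $d=h_1(B_n(M))$ and $\rho=h_2(B_n(M))$, so the inequalities
follow from Lemma~\ref{euler}.

Suppose that $M=S^2$. For $n=2$ the group has order $2$, and the statement is clear.
For $n=3$ we use the presentation with generators $\si_1,\si_2$ and relations (P2)
and $J=1$. For $n\geq 4$ we use Theorem~\ref{presS}. If $n\geq3$, the group maps
onto $\Sigma_n$, which is not cyclic, so $d'\geq 2$. By (\ref{betti}), $h_2-h_1$
equals $0$ for $n=3$ and $1$ for $n\geq 4$. This is $\rho-d$ in both cases, and
Lemma~\ref{euler} completes the proof.
\end{proof}

\section{Surfaces with boundary and symmetric groups}\label{others}

We end with three further applications of Proposition~\ref{main}.

\begin{theorem}
Let $M$ be a compact connected surface with non-empty boundary, other than the
disc, and let $n\geq 4$. Then $B_n(M)$ has a presentation with $\beta+1$ generators
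and $\binom{\beta+2}{2}$ relations, and both numbers are minimal.
\end{theorem}

\begin{proof}
The presentations of these groups in \cite{Be} (see also \cite[Section~3.2]{GJ})
consist of Relations (P1)--(P5), provided that the loops around boundary components
are listed first among $a_1,\ldots,a_\beta$. The sign $\eta$ in $w_r$ is now $-1$ or
$1$ according as the loop $a_r$ is two-sided or one-sided, and $\ep(s,r)=-1$ exactly
when $a_s,a_r$ are the two generators of a handle. Section~\ref{closed} does not use
the values of the signs, so it shows that (R1)--(R7) present $B_n(M)$. Minimality
follows from Lemma~\ref{euler} and (\ref{betti}), with $\gamma=0$.
\end{proof}

\begin{theorem}
For every $n\geq 4$, the classical braid group has the presentation
$$
  B_n=\left\langle\, \si,\ x\ ;\ \
  \si_{n-1}\si_{n-2}\si_{n-1}=\si_{n-2}\si_{n-1}\si_{n-2},\ \ c_{n-1}=1,\ \ C\,a=1
  \,\right\rangle .
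$$
\end{theorem}

\begin{proof}
For Step 1, apply Proposition~\ref{main}(ii) to the standard system
$(\si_1,\ldots,\si_{n-1},1)$ of $B_n$. For Step 2, Proposition~\ref{main}(i) with
$w=a$ gives (P1), (P2) and $a=1$. Then $x=\si_{n-1}\cdots\si_1$, which is Step 3.
\end{proof}

Here we have not proved minimality. Since $B_n$ is not cyclic, Lemma~\ref{euler} and
(\ref{betti}) show that at least two relations are needed. Artin's presentation
\cite{Ar} has two relations for $n=4,5$. We do not know whether two relations
suffice for $n\geq 6$.

\medskip
Finally, consider the symmetric groups. Guralnick, Kantor, Kassabov and Lubotzky
\cite{GKKL} presented them with two generators and eight relations, and also with
three generators, seven relations and logarithmic bit-length. For some special
degrees they needed only four relations. Our words are much longer than theirs, but
we reach the least possible number of relations.

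\begin{theorem}
Let $n\geq 4$, let $p$ and $y$ be as in Theorem~\ref{presS}, and set
$\nu=(n-2)(n-3)+2p-2$. Then
$$
   \Sigma_n=\left\langle\, u,\ x\ ;\ \ y=u^\nu,\ \ \mbox{\rm (S2)},\ \
   C\,a\,\si_1^{-2}=1\,\right\rangle ,
$$
where the words (\ref{rec}) are formed from $\si=u^p$ and $x$. No presentation of
$\Sigma_n$ has fewer generators or fewer relations.
\end{theorem}

\begin{proof}
Note that $\nu$ is even and $\nu\equiv-2 \pmod p$. In $\Sigma_n$, take the standard
system given by $\si_k=(k\ \,k+1)$ and $a=1$. By (\ref{yp}) we have $y^p=1$. Hence
$u=\si_{n-1}\,y^{(p-1)/2}$ satisfies $u^p=\si_{n-1}$ and $u^\nu=y$. So the three
relations hold in $\Sigma_n$, with $x=\si_{n-1}\cdots\si_1$.

In the abstract group, $y$ commutes with $\si_{n-1}$. As in Step 2 of
Section~\ref{sphere}, Proposition~\ref{main}(i) applies. It gives a standard system
with $a=\si_1^2$. Thus $a$ commutes with all the $\si_k$. These are conjugate to
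$\si_1$ in the subgroup they generate, so $\si_k^2=a$ for all $k$. Then
$L_m=a^{m-1}$, and by (\ref{twist}) and (\ref{yp}) we have
$$
   a^{\nu/2}=\si_{n-1}^{\nu}=u^{p\nu}=y^p=a^{(n-2)(n-3)/2+p}=a^{\nu/2+1}.
$$
Therefore $a=1$, and the $\si_k$ satisfy the Coxeter relations of $\Sigma_n$. They
generate the group, because $p$ and $\nu$ are coprime, so that $u$ is a word over
$u^p=\si_{n-1}$ and $u^\nu=y$. This establishes the presentation.

For $n\geq4$, the group $\Sigma_n$ is not cyclic, and both its abelianization and
its Schur multiplier have order $2$ \cite{Sch}. Hence $h_2-h_1=1$, and
Lemma~\ref{euler} gives $\rho'\geq d'+1\geq 3$.
\end{proof}

\end{document}
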